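\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{Result}{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Aubry-Mather theory for contact Hamiltonian systems without monotonicity: the optimal graph theorem}
\author{Claude}
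\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the form that Mather's graph theorem takes for a contact Hamiltonian $H(x,u,p)$ on $T^*M\times\R$, where $M$ is a closed manifold and $H$ is Tonelli in $p$, with no condition on the dependence on $u$. First, we prove that the Aubry set is a graph over a closed subset of $M\times\R$, and that this graph is locally Lipschitz in the intrinsic sense of the Heisenberg group. In particular it is locally $\frac12$-H\"older. Next, we show that the exponent $\frac12$ cannot be improved on any $M$. When $\dim M\geq2$ this is already so on the Mather set. If $H$ is monotone in $u$, not necessarily strictly, then momentum and velocity on the Aubry set are Lipschitz functions of $x$ alone, locally uniformly in $u$. Finally, we extend the construction of conjugate weak KAM solutions to this generality, and recover the description of the Aubry set given by Wang, Wang and Yan for $0<\partial H/\partial u\leq\lambda$ without the bound $\lambda$.
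\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and background}

Throughout, $M$ is a closed connected Riemannian manifold of positive dimension. A function $H:T^*M\times\R\to\R$ determines the contact Hamiltonian system
\begin{equation}\label{c}\tag{CH}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=p\cdot H_p-H,
\end{equation}
whose local flow $\Phi_t$ preserves the kernel of $du-p\,dx$. Its orbits are the characteristics of
\begin{equation}\label{hj}\tag{HJ}
H(x,u,Du)=0 .
\end{equation}

For Hamiltonians independent of $u$, a central result of Aubry-Mather theory is Mather's graph theorem \cite{M1}: the Mather set, and more generally the Aubry set \cite{Mn,Fat}, is a Lipschitz graph over a subset of $M$. Mar\`o and Sorrentino \cite{MS} treated the case $H=\lambda u+H_0(x,p)$. Wang, Wang and Yan \cite{WWY2} developed the theory for
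\begin{equation}\label{old}
0<H_u\leq\lambda ,
\end{equation}
using their implicit variational principle \cite{WWY,WWY1}. They proved that if \eqref{hj} is solvable, then the Aubry set is the intersection of the pseudographs of two weak KAM solutions $u_\pm$, and that it projects to $M$ by a bi-Lipschitz map \cite[Main Result 4]{WWY2}.

Later work relaxed \eqref{old} in several steps. The strictly decreasing case is the subject of \cite{WWY3}. In \cite{WWY4} the Ma\~n\'e set is described through weak KAM solutions when $|H_u|\leq\lambda$. For $0\leq H_u\leq\lambda$, the same paper shows that the velocity of a static orbit is determined by its position \cite[Section 1.4]{WWY4}. To our knowledge this injectivity statement, which carries no modulus of continuity, is the most general graph theorem available for the whole Aubry set. Ni and Wang \cite{NW} studied recurrence in the non-decreasing case. For recent results under $|H_u|\leq\lambda$, see \cite{RWY,WYZ}.

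The proof in \cite{WWY2} places the Aubry set on the pseudograph of a single solution. In general this is impossible, because static orbits lie on different solutions, which may be tangent to each other. It is therefore natural to ask whether a graph theorem holds when $H_u$ changes sign, and with what regularity.

We assume only that $H$ is of class $C^2$ and satisfies:
\begin{itemize}
\item[\textbf{(H1)}] {\it Strict convexity}: $H_{pp}$ is everywhere positive definite;
\item[\textbf{(H2)}] {\it Superlinearity}: $H(x,u,p)/|p|\to+\infty$ as $|p|\to\infty$, for each fixed $(x,u)$.
\end{itemize}
Under these assumptions we shall:
{\em
\begin{itemize}
\item prove a graph theorem for the Aubry set, with an explicit modulus;
\item prove the Lipschitz graph theorem over $M$ for all monotone Hamiltonians;
\item show that in general the Lipschitz property is false and our modulus is optimal;
\item relate the Aubry set to pairs of weak KAM solutions.
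\end{itemize}}

\subsection{Statement of main results}

Let $L(x,u,\dot x)=\sup_p\{p\cdot\dot x-H(x,u,p)\}$. Since $H_u$ may be unbounded, the implicit action functions of \cite{WWY} are not at our disposal. We use instead the control-theoretic viewpoint of Herglotz (see \cite{CCWY}).

A Lipschitz curve $(\gm,v):[a,b]\to M\times\R$, with $a<b$, is called {\em causal} if
\[
\dot v\geq L(\gm,v,\dot\gm)\quad\text{a.e.}
\]
For $z=(x,u)$ and $z'=(x',u')$ in $M\times\R$, we write $z\ll z'$ if some causal curve, of any duration, satisfies
\[
\gm(a)=x,\qquad \gm(b)=x',\qquad v(a)>u,\qquad v(b)<u'.
\]
We put $z+\eta:=(x,u+\eta)$, and define the Ma\~n\'e potential by
\[
\Psi_z(y):=\inf\{r\in\R:\ z\ll(y,r)\}\in[-\infty,+\infty].
\]

\begin{definition}\label{def}
Let $\zeta(t)=(x(t),u(t),p(t))$ be a maximal orbit of \eqref{c}, and let $z(t)=(x(t),u(t))$. The orbit is
\begin{itemize}
\item {\em semi-static} if there are no $s<t$ with $z(s)\ll z(t)$;
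\item {\em static} if $\Psi_{z(s)}(x(t))=u(t)$ for all $s,t$;
\item {\em weakly static} if it is semi-static and $z(s)-\eta\ll z(t)+\eta$ for all $s,t$ and all $\eta>0$.
\end{itemize}
The Ma\~n\'e set $\tN$ is the union of the semi-static orbits, and the Aubry set $\tA$ is the union of the weakly static orbits. The Mather set $\tM$ is the closure of the union of the supports of the invariant probability measures on $\tN$.
\end{definition}

When $|H_u|\leq\lambda$, the semi-static and static orbits are those of \cite{WWY2,WWY4,NW}; see the Appendix. The set $\tA$ is closed. It contains the Mather set, the static orbits, and the strongly static orbits of \cite{WWY4,NW}. If $H_u\geq0$, it is exactly the union of the static orbits. So it agrees with the Aubry set of \cite{WWY2,WWY4}, and an estimate on $\tA$ applies to all the sets just listed.

There is also a description in terms of \eqref{hj}. A {\em generalized subsolution} is a continuous function $w:M\to[-\infty,+\infty]$ such that
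\begin{equation}\label{dom}
w(\gm(b))-w(\gm(a))\leq\int_a^bL(\gm,w\circ\gm,\dot\gm)\,dt
\end{equation}
for every Lipschitz curve $\gm$ in $\{|w|<\infty\}$. An orbit is {\em calibrated} by $w$ if $u(t)=w(x(t))$ for all $t$. It {\em crosses} $w$ if $u(t)-w(x(t))$ takes both strictly positive and strictly negative values.

\begin{theorem}\label{char}
A maximal orbit lies in $\tN$ if and only if it is calibrated by some generalized subsolution. It lies in $\tA$ if and only if, in addition, it crosses no generalized subsolution.
\end{theorem}

In the next two results, $B$ is a closed Euclidean ball in a coordinate chart of $M$, and $\zeta_i=(x_i,u_i,p_i)$ is written in that chart.

\begin{Result}\label{graph}
For each $B$ and each $R>0$ there is a constant $C$ such that
\begin{equation}\label{main}
|p_2-p_1|\leq C\Big(|x_2-x_1|+\big|u_2-u_1-p_1\cdot(x_2-x_1)\big|^{1/2}\Big)
\end{equation}
for all $\zeta_1\in\tA$ and $\zeta_2\in\tN$ with $x_i\in B$ and $|u_i|\leq R$. In particular, the projection $(x,u,p)\mapsto(x,u)$ maps $\tA$ homeomorphically onto a closed subset of $M\times\R$, and its inverse is locally $\frac12$-H\"older.
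\end{Result}

Estimate \eqref{main} has a geometric meaning. The contact form $du-p\,dx$ is left invariant for the Heisenberg product $(x,u,p)(x',u',p')=(x+x',u+u'+p\cdot x',p+p')$, and
\[
\zeta_1^{-1}\zeta_2=\big(x_2-x_1,\ u_2-u_1-p_1\cdot(x_2-x_1),\ p_2-p_1\big).
\]
Thus \eqref{main} says that $\tA$ is locally an {\em intrinsic Lipschitz graph} in the sense of Franchi, Serapioni and Serra Cassano \cite{FSS}, over a subset of the subgroup $\{p=0\}$.

For monotone Hamiltonians the variable $u$ disappears from the estimate.

\begin{Result}\label{mono}
Suppose that $H_u\geq0$ everywhere, or that $H_u\leq0$ everywhere. For each $B$ and each $R>0$ there is a constant $C$ such that
\[
|p_2-p_1|+|H_p(\zeta_2)-H_p(\zeta_1)|\leq C|x_2-x_1|
\]
for all $\zeta_1,\zeta_2\in\tA$ with $x_i\in B$ and $|u_i|\leq R$.
\end{Result}

This turns the injectivity theorem of \cite{WWY4} into a Lipschitz estimate. It also shows that the momentum is determined by the position, which in \cite[Section 1.4]{WWY4} was expected only for Hamiltonians of the form $f(x,u)+h(x,p)$.

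One would like to have a Lipschitz graph, at least over $M\times\R$, for every $H$. This is false, and Main Result \ref{graph} is the best possible substitute.

\begin{Result}\label{sharp}
For every $M$ and every $\lambda>0$ there is a $C^\infty$ Hamiltonian satisfying (H1), (H2) and $|H_u|\leq\lambda$ with the following property. There are $c>0$ and points $\zeta_n\neq\zeta_n'$ of static orbits, converging to a common limit, such that in a chart
\begin{equation}\label{lower}
|p_n-p_n'|\geq c\,\big(|x_n-x_n'|+|u_n-u_n'|\big)^{1/2}.
\end{equation}
If $\dim M\geq2$, these points can be taken to be fixed or periodic, and so in $\tM$. If $M=\T^2$, the Hamiltonian can moreover be taken real analytic.
\end{Result}

Hence the exponent $\frac12$ cannot be raised, either in \eqref{main} or in the H\"older estimate. On the circle we prove this for static orbits, and we do not decide whether the Mather set alone is more regular there.

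We turn to weak KAM solutions. As in \cite{WWY2}, a finite function $w$ satisfying \eqref{dom} is a backward (resp.\ forward) weak KAM solution if each point of $M$ is $\gm(0)$ for a $C^1$ curve on $(-\infty,0]$ (resp.\ $[0,+\infty)$) along which \eqref{dom} is an equality. A {\em generalized forward solution} is a generalized subsolution $w$ such that, over each point where $w$ is finite, there starts an orbit which is calibrated by $w$ on its whole forward interval of existence. If such a $w$ is finite everywhere, these orbits are bounded (Lemma \ref{EL}), so $w$ is a forward weak KAM solution.

Let $G_w$ be the closure of the set of points $(x,w(x),Dw(x))$, where $w$ is finite and differentiable at $x$. Let $\pi:T^*M\times\R\to M$ be the projection.

\begin{Result}\label{kam}
Let $u_-$ be a backward weak KAM solution of \eqref{hj}, and let $\tS=\bigcap_{t\geq0}\Phi_{-t}(G_{u_-})$.
\begin{itemize}
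\item[(1)] There is a generalized forward solution $u_+\leq u_-$ which lies above every forward weak KAM solution $v_+\leq u_-$. Both $u_-$ and $u_+$ are differentiable at the points of $\mathcal I=\{u_-=u_+\}$, and
\[
\tS=G_{u_-}\cap G_{u_+}=\{(x,u_\pm(x),Du_\pm(x)):x\in\mathcal I\}.
\]
This set is compact and invariant, and $\pi:\tS\to\mathcal I$ is bi-Lipschitz.
\item[(2)] The $\alpha$-limit set of every point of $G_{u_-}$ lies in $\tS\cap\tA$ and contains a static orbit. In particular $\tA\neq\emptyset$.
\item[(3)] If $H_u>0$ everywhere, then $\tA=\tS$, and every forward weak KAM solution lies below $u_+$.
\end{itemize}
\end{Result}

Under \eqref{old}, our $u_+$ is the maximal forward solution of \cite{WWY2}, and we recover \cite[Main Result 4]{WWY2}. For $|H_u|\leq\lambda$, the identity in (1) is in \cite[Section 1.2]{WWY4}. What is new in Main Result \ref{kam} is the absence of any bound on $H_u$. The value $-\infty$ must then be allowed, even when $H_u>0$; see Example \ref{blow}.

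\begin{remark}\rm
The proof of Main Result \ref{graph} follows the scheme of Mather's crossing argument \cite{M1}. Mather exchanges the ends of two nearby orbits and lowers the sum of their actions. In the contact case actions cannot be added, so both new curves must be shortcuts. This can be arranged when the heights of the two orbits agree up to a small multiple of $|p_2-p_1|^2$, which explains the exponent $\frac12$.

The relation $\ll$ and the notion of weakly static orbit are modelled on the chronological relation and on the failure of strong causality in Lorentzian geometry \cite{Pen}. In that setting Suhr \cite{Su} proved a $\frac12$-H\"older graph theorem for maximal invariant measures, which is Lipschitz away from the light cones. We do not use his results. Our examples add a term $b(x)u$ to Ma\~n\'e's Hamiltonian $\frac12|p|^2+p\cdot X$. The case of constant $b$ appears in \cite{MS,WWY4}.
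\end{remark}

\subsection{Notation and terminology}

$\bullet$ A point or orbit $\zeta=(x,u,p)$ has projection $z=(x,u)$, with matching indices and primes. Positive constants $C$ and $c$ may change from line to line.\\[2mm]
$\bullet$ By convexity and compactness, (H2) is uniform for bounded $u$. Hence $\{H\leq0,\ |u|\leq R\}$ is compact. The Lagrangian is $C^2$, with $L_{\dot x\dot x}>0$ and $L_u=-H_u$. Along an orbit,
\begin{equation}\label{orb}
p=L_{\dot x},\qquad \dot u=L,\qquad \dot p=L_x+L_up,\qquad \tfrac{d}{dt}H=-H_uH .
\end{equation}
In particular, arcs of orbits project to causal curves.\\[2mm]
$\bullet$ The {\em reversed} Hamiltonian is $\check H(x,u,p)=H(x,-u,-p)$. Its orbits are $(x(-t),-u(-t),-p(-t))$, and its causal curves are $(\gm(-t),-v(-t))$. This correspondence reverses $\ll$, and it preserves semi-static and weakly static orbits.

\medskip
\noindent{\em Outline of the paper.} Section 2 treats causal curves and subsolutions. Section 3 gives the basic properties of the invariant sets and proves Theorem \ref{char}. Main Results \ref{graph}--\ref{kam} are proved in Section 4. The Appendix compares our definitions with the earlier ones.

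\section{Preliminaries}

\subsection{Causal curves}

Write $z\preceq z'$ if some causal curve satisfies $\gm(a)=x$, $\gm(b)=x'$, $v(a)\geq u$ and $v(b)\leq u'$. Thus $z\ll z'$ means that $z+\eta\preceq z'-\eta$ for some $\eta>0$.

\begin{lemma}\label{rel}
\begin{itemize}
\item[(1)] If $z\preceq z'$, there is a causal curve from $z$ to $z'$. Hence $\preceq$ is transitive.
\item[(2)] If $z\preceq z'$ or $z=z'$, then $z\ll z'+\eta$ and $z-\eta\ll z'$ for every $\eta>0$.
\item[(3)] The relation $\ll$ is open. If $z\preceq z'\ll z''$ or $z\ll z'\preceq z''$, then $z\ll z''$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Replace $v$ by $\min\{v,u+K(t-a)\}$. For large $K$ the new curve is causal, since $L$ is bounded on the relevant compact set. It starts at $z$, and its endpoint is unchanged. Taking next the maximum with $u'-K(b-t)$, for a possibly larger $K$, moves the endpoint to $z'$.

(2) Let $(\gm,v)$ be causal from $z$ to $z'$, and put $\rho=\dot v-L(\gm,v,\dot\gm)\geq0$. Given endpoints near $x$ and $x'$, we can modify $\gm$ in charts to a curve $\bar\gm$ with these endpoints, so that $(\bar\gm,\dot{\bar\gm})$ is uniformly close to $(\gm,\dot\gm)$. Solve $\dot{\bar v}=L(\bar\gm,\bar v,\dot{\bar\gm})+\rho$, prescribing either $\bar v(a)$ near $u$ or $\bar v(b)$ near $u'$. By Gronwall's inequality, $\bar v$ exists on $[a,b]$ and is close to $v$. Therefore
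\begin{equation}\label{pert}
\bar z\preceq\bar z'\quad\text{for all }(\bar z,\bar z')\text{ near }(z,z'+\eta)\text{ or near }(z-\eta,z').
\end{equation}
This proves (2) when $z\preceq z'$. A constant $\gm$ and a steep affine $v$ show that $z\preceq z+\eta/2$ for all $z$ and $\eta>0$. The case $z=z'$ follows.

(3) If $z+\eta\preceq z'-\eta$, then by \eqref{pert} the relation $\preceq$ holds near $(z+\eta,z'-\eta/2)$. This gives openness. The remaining assertions follow from (1) and (2).
\end{proof}

The lemma has the following immediate consequences for the potential:
\begin{gather}
z\ll z'\iff\Psi_z(x')<u',\qquad\qquad \Psi_z(x)\leq u,\label{P1}\\
\Psi_z(x')\leq u'\ \Longrightarrow\ \Psi_z\leq\Psi_{z'},\label{P2}\\
z\preceq z_n\ \text{ and }\ z_n\to z'\ \Longrightarrow\ \Psi_z(x')\leq u'.\label{P3}
\end{gather}
For \eqref{P2}, note that $z'\ll z''$ gives $z\ll z'+\eta\ll z''$ for small $\eta$. For \eqref{P3}, note that $z_n\ll z'+\eta$ for large $n$.

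\begin{lemma}\label{EL}
A causal curve whose endpoints are not related by $\ll$ is the projection of an arc of orbit contained in $\{H=0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{rel}(3), subarcs have the same property, so we may work in a chart. Put $\rho=\dot v-L\geq0$ and $E(t)=\exp\int_t^bL_u$, where $L$ and its derivatives are evaluated along the curve. We perturb the equation for $v$ in three ways, keeping $v_\eps(a)=v(a)$. Each perturbation yields a causal curve from $\gm(a)$ to $\gm(b)$, so $v_\eps(b)\geq v(b)$ by Lemma \ref{rel}(2).

First let $\dot v_\eps=L(\gm,v_\eps,\dot\gm)+(1-\eps)\rho$. The derivative of $v_\eps(b)$ at $\eps=0$ is $-\int E\rho$. Hence $\rho=0$.

Next let $\dot v_\eps=L(\gm+\eps\xi,v_\eps,\dot\gm+\eps\dot\xi)$, with $\xi$ smooth and compactly supported in $(a,b)$. We get $\int E(L_x\cdot\xi+L_{\dot x}\cdot\dot\xi)=0$. Thus $p:=L_{\dot x}$ has a Lipschitz representative, with $\dot p=L_x+L_up$. Since $\dot\gm=H_p(\gm,v,p)$ a.e., the triple $(\gm,v,p)$ solves \eqref{c}.

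Finally let $\dot v_\eps=(1+\eps)^{-1}L(\gm,v_\eps,(1+\eps)\dot\gm)$. This curve is causal after a linear change of time. We get $0=\int E(p\cdot\dot\gm-L)=\int EH$. By \eqref{orb}, $H$ has constant sign along an orbit, so $H=0$.
\end{proof}

\subsection{Generalized subsolutions}

\begin{lemma}\label{sub}
A function $w:M\to[-\infty,+\infty]$ is a generalized subsolution if and only if
\begin{equation}\label{S}
\text{there are no }z\ll z'\text{ with }u>w(x)\text{ and }u'<w(x').
\end{equation}
In that case $w$ is locally Lipschitz where it is finite. Moreover, a causal curve which starts on or above (resp.\ strictly above) the graph of $w$ remains on or above (resp.\ strictly above) it.
\end{lemma}

\begin{proof}
Assume \eqref{S}. By openness, there are no $z\ll z'$ with $u\geq w(x)$ and $u'\leq w(x')$. Together with Lemma \ref{rel}(2), this gives the last assertion.

Given $R$, let $K\geq1$ bound $|L|$ on $\{|u|\leq R+1,\ |\dot x|\leq1\}$. Suppose $w(x)\leq r$, $|r|\leq R$ and $d(x,y)\leq1/K$. A unit speed geodesic from $x$ to $y$, with $v=r+Kt$, is causal. Hence $w(y)\leq r+Kd(x,y)$. It follows that $\max\{-R,\min\{R,w\}\}$ is Lipschitz for every $R$. So $w$ is continuous, and locally Lipschitz where finite.

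Let $\gm$ be a Lipschitz curve in $\{|w|<\infty\}$. The local solution of $\dot v=L(\gm,v,\dot\gm)$ with $v(t)=w(\gm(t))$ lies above $w\circ\gm$ after time $t$. Thus
\[
w(\gm(t+h))-w(\gm(t))\leq\int_t^{t+h}L(\gm,w\circ\gm,\dot\gm)\,ds+O(h^2).
\]
Differentiating at almost every $t$ gives \eqref{dom}.

Conversely, let $w$ be a generalized subsolution. Suppose that a causal curve starts above the graph and ends strictly below it. Let $t_0$ be the last time at which it meets the graph. For $t>t_0$ near $t_0$, the function $D=w\circ\gm-v$ is finite and positive, and $D(t)\leq C\int_{t_0}^tD$. This contradicts Gronwall's inequality.
\end{proof}

By \eqref{S}, each $\Psi_z$ is a generalized subsolution, and so is the infimum of any family of generalized subsolutions. No two points of the graph of a generalized subsolution are related by $\ll$. Hence, by Lemma \ref{EL},
\begin{equation}\label{cal}
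\text{a causal curve in the graph of $w$ lifts to a calibrated arc of orbit in $\{H=0\}$.}
\end{equation}
This applies in particular to $(\gm,w\circ\gm)$ when \eqref{dom} is an equality.

\subsection{Quadratic barriers}

By a {\em box} we mean a set $\cK=B\times[-R,R]\times\{|p|\leq R\}$ in a chart. The next lemma replaces the semiconcavity of the action.

\begin{lemma}\label{bar}
Let $\cK$ be a box. For every sufficiently small $\eps>0$ there are $K,r>0$ such that, for each orbit with $\zeta(0)=(x,u,p)\in\cK$ and each $|\xi|\leq r$,
\[
z(-\eps)\preceq\big(x+\xi,\ u+p\cdot\xi+K|\xi|^2\big),\qquad
\big(x+\xi,\ u+p\cdot\xi-K|\xi|^2\big)\preceq z(\eps).
\]
\end{lemma}

\begin{proof}
By reversal it is enough to prove the first relation. For small $\eps\leq1$, these orbits exist on $[-\eps,\eps]$ and stay in a fixed larger box, and $\eps|L_u|\leq\frac12$ along them. On $[-\eps,0]$ put $\theta(t)=1+t/\eps$ and
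\[
\gm(t)=x(t)+\theta(t)\xi,\qquad v(t)=u(t)+\theta(t)\big(p(t)\cdot\xi+K|\xi|^2\big).
\]
Take $r\leq\min\{\eps,1/K\}$, so that $|v(t)-u(t)|\leq C|\xi|$ and $|\dot\gm-\dot x|\leq1$. Taylor's formula along the orbit and \eqref{orb} give
\begin{align*}
L(\gm,v,\dot\gm)&\leq L+\theta L_x\cdot\xi+\theta L_u\big(p\cdot\xi+K|\xi|^2\big)+\eps^{-1}p\cdot\xi+C\eps^{-2}|\xi|^2,\\
\dot v&=L+\theta(L_x+L_up)\cdot\xi+\eps^{-1}\big(p\cdot\xi+K|\xi|^2\big),
\end{align*}
where $C$ does not depend on $K$. The difference $\dot v-L(\gm,v,\dot\gm)$ is at least $(K/(2\eps)-C/\eps^2)|\xi|^2$. So the curve is causal if $K=2C/\eps$.
\end{proof}

\begin{corollary}\label{C11}
Let $\cK,\eps,K,r$ be as above, let $w$ be a generalized subsolution, and let $\zeta(0)=(x,u,p)\in\cK$.
\begin{itemize}
\item[(1)] If $\zeta|_{[-\eps,0]}$ is calibrated by $w$, then $w(x+\xi)\leq u+p\cdot\xi+K|\xi|^2$ for $|\xi|\leq r$.
\item[(2)] If $\zeta|_{[-\eps,\eps]}$ is calibrated by $w$, then $|w(x+\xi)-u-p\cdot\xi|\leq K|\xi|^2$ for $|\xi|\leq r$. In particular $Dw(x)=p$.
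\item[(3)] If the orbits of $\zeta_1,\zeta_2\in\cK$ are both calibrated by $w$ on $[-\eps,\eps]$, then $|\zeta_2-\zeta_1|\leq C|x_2-x_1|$, with $C$ independent of $w$.
\end{itemize}
\end{corollary}

\begin{proof}
Items (1) and (2) follow from Lemmas \ref{sub} and \ref{bar}. For (3) we may assume $0<d:=|x_2-x_1|\leq r/2$. By (2), the affine functions $u_i+p_i\cdot(y-x_i)$ differ by at most $5Kd^2$ on $\{|y-x_1|\leq d\}$. Hence $|p_2-p_1|\leq5Kd$ and $|u_2-u_1|\leq Cd$.
\end{proof}

\section{Action minimizing orbits, Aubry set and Mather set}

\subsection{Semi-static and static orbits}

No two points of a semi-static orbit are related by $\ll$, in either order. Indeed, if $z(s)\ll z(t)$, choose $s'<\min\{s,t\}$ and $t'>\max\{s,t\}$. Then $z(s')\ll z(t')$ by Lemma \ref{rel}(3). Therefore, on a semi-static orbit,
\begin{equation}\label{ss}
\Psi_{z(s)}(x(t))\geq u(t)\qquad\text{for all }s,t.
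\end{equation}
So a semi-static orbit is static as soon as $\Psi_{z(s)}(x(t))\leq u(t)$ for all $s,t$. Static orbits are weakly static by \eqref{P1}. By \eqref{P2}, on a static orbit the function $\Psi_{z(t)}$ does not depend on $t$, and it calibrates the orbit.

\begin{proposition}\label{basic}
The sets $\tA\subset\tN\subset\{H=0\}$ are closed and invariant. The orbit of every positively recurrent point of $\tN$ is static, and $\tM\subset\tA$.
\end{proposition}

\begin{proof}
Lemma \ref{EL} gives $\tN\subset\{H=0\}$. The set $\tN$ is closed because $\ll$ is open and orbits depend continuously on initial data. By Lemma \ref{rel}, the condition that $z-\eta\ll z'+\eta$ for all $\eta>0$ says exactly that $(z,z')$ is in the closure of $\ll$. So $\tA$ is closed too.

If $\zeta(t_n)\to\zeta(0)$ with $t_n\to+\infty$, then $z(s)\preceq z(t+t_n)\to z(t)$ for all $s,t$. The orbit is then static by \eqref{P3}. The last inclusion follows from Poincar\'e's recurrence theorem.
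\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
A calibrated orbit is semi-static by Lemma \ref{sub}. Conversely, by \eqref{P1} and \eqref{ss}, a semi-static orbit is calibrated by $\inf_s\Psi_{z(s)}$.

Suppose that an orbit crosses $w$. Then $u(s)-\eta>w(x(s))$ and $u(t)+\eta<w(x(t))$ for some $s,t$ and some $\eta>0$. By \eqref{S}, the orbit is not weakly static. Conversely, suppose that $z(s)-\eta\ll z(t)+\eta$ fails. Then $w=\Psi_{z(s)-\eta}$ satisfies $w(x(s))\leq u(s)-\eta$ and $w(x(t))\geq u(t)+\eta$. So the orbit crosses $w$.
\end{proof}

\subsection{The non-decreasing case}

\begin{proposition}\label{nd}
Suppose $H_u\geq0$.
\begin{itemize}
\item[(1)] If $(\gm,v)$ is causal and $c\geq0$, then $(\gm,v+c)$ is causal. Hence $\Psi_{z+c}\leq\Psi_z+c$.
\item[(2)] For each $R$ there is $R'$ such that $z\preceq(y,R')$ for all $y\in M$ and all $z$ with $|u|\leq R$.
\item[(3)] Every weakly static orbit is static.
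\end{itemize}
\end{proposition}

\begin{proof}
Item (1) holds because $L_u\leq0$. For (2), let $K$ bound $|L|$ on $\{|u|\leq R,\ |\dot x|\leq\operatorname{diam}M\}$. A minimizing geodesic on $[0,1]$, with $v=u+Kt$, is causal. So $R'=R+K$ works. For (3), item (1) turns $z(s)-\eta\ll z(t)+\eta$ into $z(s)\ll z(t)+2\eta$, and we let $\eta\to0$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Main Result \ref{graph}}

The key step is a crossing lemma with two shortcuts. It is purely local, and it holds for arbitrary orbits.

\begin{lemma}\label{cross}
Let $\cK$ be a box. There are $\kappa>0$ and $a<0<\tau$ with the following property. If $\zeta_1,\zeta_2\in\cK$ and
\begin{equation}\label{hyp}
|x_2-x_1|+\big|u_2-u_1-p_1\cdot(x_2-x_1)\big|^{1/2}<\kappa\,|p_2-p_1|,
\end{equation}
then their orbits are defined on $[a,\tau]$ and satisfy
\[
z_1(a)\ll z_2(\tau)\qquad\text{and}\qquad z_2(a)\ll z_1(\tau).
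\]
\end{lemma}

\begin{proof}
Choose a box $\cK'$ containing $\cK$ in its interior. Fix $\eps\leq1$ so small that orbits from $\cK$ stay in $\cK'$ for $|t|\leq\eps$, and that Lemma \ref{bar} applies to $\cK'$. Let $K,r$ be the constants of that lemma. We shall choose $\tau\in(0,\eps)$ small and take $a=\tau-\eps$. The constants $C,c,c_1$ below do not depend on $\tau$.

Along the two orbits put
\[
\xi=x_2-x_1,\qquad\delta=u_2-u_1,\qquad\sigma=\delta-p_1\cdot\xi,
\]
and let $P=|p_2(0)-p_1(0)|$. Note that $P$ is bounded on $\cK\times\cK$. We first prove that $z_1(a)\ll z_2(\tau)$ under the assumption
\begin{equation}\label{hyp2}
P>0,\qquad|\xi(0)|\leq\tau P,\qquad|\sigma(0)|\leq\tau^2P^2 .
\end{equation}

\medskip
\noindent Step 1: the velocities stay apart. By \eqref{hyp2}, $|\delta(0)|\leq C\tau P$, and so $|\zeta_2(0)-\zeta_1(0)|\leq CP$. The vector field \eqref{c} is Lipschitz on $\cK'$. Gronwall's inequality then gives $|\dot\zeta_2-\dot\zeta_1|\leq CP$ on $[0,\tau]$. Hence, on this interval,
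\[
|\xi|+|\delta|\leq C\tau P,\qquad|\dot\xi|\leq CP,\qquad|p_2-p_1|\geq(1-C\tau)P .
\]
Since $p=L_{\dot x}$, we also have $|p_2-p_1|\leq C(|\xi|+|\delta|+|\dot\xi|)$. Thus $|\dot\xi|\geq cP$ on $[0,\tau]$ if $\tau$ is small.

\medskip
\noindent Step 2: the quantity $\sigma$ grows. Evaluate $L$ and its derivatives along the first orbit. By \eqref{orb},
\[
\dot\sigma=Q+L_u\sigma,\qquad
Q:=L(x_2,u_2,\dot x_2)-L-L_x\cdot\xi-L_u\delta-L_{\dot x}\cdot\dot\xi .
\]
Here $Q$ is a second order Taylor remainder, and $L_{\dot x\dot x}$ is uniformly positive definite on compact sets. By Step 1, for small $\tau$,
\[
Q\geq c|\dot\xi|^2-C(|\xi|+|\delta|)(|\xi|+|\delta|+|\dot\xi|)\geq c_1P^2\qquad\text{on }[0,\tau].
\]
For small $\tau$ the integrating factor $\exp\int_t^\tau L_u$ lies in $[\frac12,2]$. Therefore
\[
\sigma(\tau)\geq\big(\tfrac12c_1\tau-2\tau^2\big)P^2 .
\]

\medskip
\noindent Step 3: the shortcut. We have $K|\xi(\tau)|^2\leq CK\tau^2P^2$. So we can fix $\tau$, depending only on $H$ and $\cK$, such that $|\xi(\tau)|\leq r$ and $\sigma(\tau)>K|\xi(\tau)|^2$. Lemma \ref{bar}, applied at $\zeta_1(\tau)$, gives
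\[
z_1(a)\preceq z_2(\tau)-\big(\sigma(\tau)-K|\xi(\tau)|^2\big).
\]
Hence $z_1(a)\ll z_2(\tau)$.

\medskip
Finally take $\kappa=\tau^2/2$. Then \eqref{hyp} implies \eqref{hyp2}. It also implies \eqref{hyp2} with the indices exchanged, because at time $0$
\[
|u_1-u_2-p_2\cdot(x_1-x_2)|\leq|\sigma|+P|\xi|\leq(\kappa^2+\kappa)P^2\leq\tau^2P^2 .
\]
This gives the second relation.
\end{proof}

We now prove Main Result \ref{graph}. Since $\tN\subset\{H=0\}$, all the points in question lie in one box $\cK$. Suppose that \eqref{main} fails with $C=1/\kappa$. By Lemma \ref{cross} and the openness of $\ll$, there is $\eta>0$ such that $z_2(a)\ll z_1(\tau)-\eta$ and $z_1(a)+\eta\ll z_2(\tau)$. The first orbit is weakly static, so
\[
z_2(a)\ \ll\ z_1(\tau)-\eta\ \ll\ z_1(a)+\eta\ \ll\ z_2(\tau).
\]
This is impossible, because the second orbit is semi-static. Thus \eqref{main} holds.

On $\cK$, the right side of \eqref{main} is at most $C(|x_2-x_1|+|u_2-u_1|)^{1/2}$. This gives injectivity and the H\"older estimate. The image is closed because $\tA\cap\{|u|\leq R\}$ is compact for every $R$. \qed

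\subsection{Proof of Main Result \ref{mono}}

By reversal we may assume $H_u\geq0$. The orbits of $\zeta_1$ and $\zeta_2$ are then static by Proposition \ref{nd}. Let $f_i=\Psi_{z_i(t)}$, which does not depend on $t$ and calibrates the $i$-th orbit. We show that a vertical translate of one orbit is calibrated by the potential of the other. Put
\[
\delta_1(t)=f_2(x_1(t))-u_1(t),\qquad\delta_2(t)=f_1(x_2(t))-u_2(t).
\]

Fix $s$ and let $c=\max\{\delta_1(s),0\}$, which is finite by Proposition \ref{nd}(2). By \eqref{P2} and Proposition \ref{nd}(1),
\[
f_2\leq\Psi_{z_1(s)+c}\leq f_1+c .
\]
In particular, $\delta_1(t)\leq\max\{\delta_1(s),0\}$ for all $s,t$. So either $\delta_1$ is a positive constant, or $f_2\leq f_1$. Likewise, either $\delta_2$ is a positive constant, or $f_1\leq f_2$. If neither is a positive constant, then $f_1=f_2$ and $\delta_1\equiv0$. Exchanging the indices if necessary, we may therefore assume that $\delta_1\equiv c\geq0$. By Proposition \ref{nd}(2), $c\leq R+R'$.

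The curve $(x_1(t),u_1(t)+c)$ is causal and lies in the graph of $f_2$. By \eqref{cal}, it is the projection of an orbit $\zeta_1^c$ calibrated by $f_2$. It follows that
\[
L(x_1,u_1+c,\dot x_1)=\dot u_1=L(x_1,u_1,\dot x_1).
\]
Thus the non-negative function $L(x_1,u_1,\cdot)-L(x_1,u_1+c,\cdot)$ vanishes at $\dot x_1$, and so does its derivative. Hence $\zeta_1^c=(x_1,u_1+c,p_1)$ and $H_p(\zeta_1^c)=\dot x_1=H_p(\zeta_1)$.

The points $\zeta_1^c(0)$ and $\zeta_2(0)$ lie in a box depending only on $H$, $B$ and $R$. Their orbits are calibrated by $f_2$ on a fixed interval $[-\eps,\eps]$. Corollary \ref{C11}(3) gives $|\zeta_2-\zeta_1^c|\leq C|x_2-x_1|$ at time $0$. Since $H_p$ is Lipschitz on the box, the result follows. \qed

\subsection{Proof of Main Result \ref{sharp}}

All our examples have the form
\begin{equation}\label{form}
H(x,u,p)=\tfrac12|p|^2+p\cdot X(x)+b(x)u-V(x).
\end{equation}
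Replacing $H$ by $\eps^2H(x,u/\eps,p/\eps)$ multiplies $H_u$ by $\eps$. It transforms causal curves into $(\gm(\eps t),\eps v(\eps t))$ and orbits into $(x(\eps t),\eps u(\eps t),\eps p(\eps t))$. So it preserves \eqref{lower}, with another constant $c$, and we may disregard the size of $\lambda$.

We use the following observation. Let $w$ be a $C^1$ function with $H(x,w,Dw)\leq0$ on $M$. Then \eqref{dom} holds. Consider a complete integral curve of $H_p(x,w,Dw)$ along which $H(x,w,Dw)=0$. Equality holds in \eqref{dom} along this curve. By \eqref{cal}, it lifts to a semi-static orbit with $u=w(x)$ and $p=Dw(x)$. If this orbit is fixed or periodic, then it is static and lies in $\tM$.

\medskip
\noindent Step 1: the two-torus. On $\T^2=(\R/2\pi\mathbb Z)^2$, with coordinates $(x,y)$ and momenta $(p,q)$, let
\begin{equation}\label{ex}
H=\tfrac12(p^2+q^2)+p\sin x\cos y-q(1+\cos x)\sin y+\big(\tfrac12+\cos x\big)(1+\cos y)\,u .
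\end{equation}
The function $0$ solves \eqref{hj}. So does $w=1-\cos y$, since
\[
H(x,y,w,Dw)=\sin^2y\,\Big(\tfrac12-(1+\cos x)+\tfrac12+\cos x\Big)=0 .
\]
The vector fields $(H_p,H_q)$ on the $1$-graphs of $0$ and of $w$ are, respectively,
\[
\big(\sin x\cos y,\ -(1+\cos x)\sin y\big)\qquad\text{and}\qquad\big(\sin x\cos y,\ -\cos x\sin y\big).
\]
The first vanishes on the circle $x=\pi$. The second has the first integral $\sin x\sin y$, and all its orbits in the square $(0,\pi)^2$ are periodic, apart from the fixed centre. So for small $y>0$ the points
\[
\zeta_y=\big((\pi,y),\,0,\,(0,0)\big),\qquad
\zeta_y'=\big((\pi-y^2,y),\,1-\cos y,\,(0,\sin y)\big)
\]
lie on static orbits, and are fixed and periodic respectively. Their momenta differ by $\sin y$, while their projections to $M\times\R$ differ by $O(y^2)$. Letting $y\to0$ gives \eqref{lower}.

\medskip
\noindent Step 2: any $M$ of dimension $m\geq2$. Choose a chart whose image contains $Q=[0,\pi]^2\times\{0\}\subset\R^m$, and a metric which is Euclidean near $Q$. Let $\chi$ be a cutoff function supported in the chart and equal to $1$ near $Q$. Let $X$, $b$ and $w$ be $\chi$ times the vector field, the coefficient of $u$ and the function $w$ of Step 1, all taken independent of the last $m-2$ coordinates.

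The function $\frac12|Dw|^2+Dw\cdot X+bw$ vanishes near $Q$. So it is bounded above by a smooth function $V\geq0$ which vanishes near $Q$. For the Hamiltonian \eqref{form}, both $0$ and $w$ satisfy $H\leq0$ on $M$, with equality near $Q$. The fixed points and periodic orbits used in Step 1 lie over $Q$, so the same argument applies.

\medskip
\noindent Step 3: the circle. Let $M=\R/2\pi\mathbb Z$, and fix a small $\delta>0$. Choose a $C^1$ function $w$ which vanishes on $[-\pi,0]$, is smooth and positive on $(0,\pi)$, and satisfies
\[
w(x)=\tfrac12x^2\ \text{ on }[0,\delta],\qquad w(x)=e^{-1/(\pi-x)}\ \text{ on }[\pi-\delta,\pi).
\]
Choose a smooth function $X$ on $M$ such that
\begin{gather*}
X=0\ \text{ on }[0,\delta],\qquad X=(x-\pi)^2\ \text{ on }[\pi-\delta,\pi+\delta],\\
X>0\ \text{ on }(-\pi,0),\qquad X+w'>0\ \text{ on }(0,\pi).
\end{gather*}
These conditions are compatible, because $y^2>y^{-2}e^{-1/y}$ for small $y>0$.

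On $(0,\pi)$ define $b=-(\frac12w'^2+Xw')/w$. Then $b=-1$ on $(0,\delta]$, and $b(\pi-y)=1-\frac12y^{-4}e^{-1/y}$ for $0<y\leq\delta$. So $b$ extends to a smooth function on $M$ with $b=1$ on $[-\pi,-\pi+\delta]$. Take $V=0$ in \eqref{form}. Then $L=\frac12(\dot x-X)^2-bu$, and both $0$ and $w$ are $C^1$ solutions of \eqref{hj}.

The points $(x,0,0)$ with $0\leq x\leq\delta$ are static fixed points. The $1$-graph of $w$ over $(0,\pi)$ is a single semi-static orbit $\zeta$. Its projection $z(t)$ runs from $o=(0,0)$ to $o'=(\pi,0)$. We claim that $\zeta$ is static.

Write $z\rightsquigarrow z'$ if $\Psi_z(x')\leq u'$. This relation is transitive by \eqref{P2}. With $o''=(-\pi+\delta,0)$, it is enough to show that, for all $s,t$,
\[
z(s)\rightsquigarrow o'\rightsquigarrow o''\rightsquigarrow o\rightsquigarrow z(t).
\]
The first relation follows from \eqref{P3} along $\zeta$. The third follows from \eqref{P3} along the flow of $X$ at height $0$.

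For the second relation, move from $o'$ to $(-\pi+\eta,C\eta)$ by a short causal curve. Then follow $\dot\gm=X$ and $\dot v=-v$. We arrive over $-\pi+\delta$ at height at most $C\eta$, and we let $\eta\to0$.

For the last relation, Lemma \ref{bar} at the fixed point $(0,0,0)$ gives $o\preceq(\eta,K\eta^2)$ for small $\eta>0$. The curve
\[
\gm(t)=\eta e^t,\qquad v(t)=\tfrac12\gm(t)^2+K\eta^2e^t
\]
satisfies $\dot v=\frac12\dot\gm^2+v=L(\gm,v,\dot\gm)$ as long as $\gm\leq\delta$. It passes over a given $x\in(\eta,\delta]$ at height $w(x)+K\eta x$. Letting $\eta\to0$, we obtain $o\rightsquigarrow z(t)$ whenever $x(t)\leq\delta$. Following $\zeta$ gives the same for all later $t$. This proves the claim.

Thus $(x,0,0)$ and $(x,\frac12x^2,x)$ lie on static orbits for $0<x\leq\delta$. Letting $x\to0$ gives \eqref{lower}. \qed

\subsection{Proof of Main Result \ref{kam}}

\noindent Step 1: the pseudograph of $u_-$. Let $\Gamma$ be the set of points whose orbit exists and is calibrated by $u_-$ on $(-\infty,0]$. By \eqref{cal}, $\Gamma$ is a compact, backward invariant subset of $\{H=0\}$, and $\pi\Gamma=M$.

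If $(x,u,p)\in\Gamma$ and $u_-$ is differentiable at $x$, then $p=Du_-(x)$ by Corollary \ref{C11}(1). Hence $G_{u_-}\subset\Gamma$. Conversely, if $\zeta(0)\in\Gamma$, then $\zeta(t)\in G_{u_-}$ for $t<0$ by Corollary \ref{C11}(2). So $G_{u_-}=\Gamma$.

It follows that $\tS$ is the union of the complete orbits calibrated by $u_-$. It is compact, invariant and contained in $\tN$. By Corollary \ref{C11}(3), $\pi|_{\tS}$ is bi-Lipschitz onto its image.

Let $\zeta(0)\in\Gamma$, and let $\bar\zeta$ be an orbit in its $\alpha$-limit set. Then $\bar\zeta$ lies in $\tS$. Given $s$ and $t$, choose $s_n<t_n\leq0$ with $z(s_n)\to\bar z(s)$ and $z(t_n)\to\bar z(t)$. For $\eta>0$ and large $n$,
\[
\bar z(s)-\eta\ll z(s_n)\preceq z(t_n)\ll\bar z(t)+\eta .
\]
So $\bar\zeta$ is weakly static. The $\alpha$-limit set is non-empty, compact and invariant, so it contains a recurrent point. The orbit of that point is static by Proposition \ref{basic}. This proves (2).

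\medskip
\noindent Step 2: definition of $u_+$. Let $\mathcal C$ be the set of curves $(\gm,v):[0,+\infty)\to M\times\R$ which are causal on compact intervals and satisfy $v\leq u_-\circ\gm$. Put
\[
u_+(x):=\sup\{v(0):(\gm,v)\in\mathcal C,\ \gm(0)=x\},\qquad\sup\emptyset=-\infty .
\]
Clearly $u_+\leq u_-$, with equality on $\pi\tS$. Also $u_+\geq v_+$ for every forward weak KAM solution $v_+\leq u_-$. By translation in time, every curve in $\mathcal C$ satisfies $v\leq u_+\circ\gm$.

Suppose $z\ll z'$ and $u'<u_+(x')$. Then a causal curve joins $z$ to the initial point of some curve of $\mathcal C$. By Lemma \ref{sub}, it is never strictly above the graph of $u_-$. The concatenation therefore belongs to $\mathcal C$, and $u\leq u_+(x)$. So \eqref{S} holds, and $u_+$ is a generalized subsolution.

\medskip
\noindent Step 3: calibrated orbits of $u_+$. Suppose that $u_0=u_+(x_0)$ is finite. Take $(\gm_n,v_n)\in\mathcal C$ with $\gm_n(0)=x_0$, $v_n(0)>u_0-\frac12$ and $v_n(0)\to u_0$. Let $J=[u_0-1,\max u_-]$.

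Choose $N$ such that $H(x,u,L_{\dot x}(x,u,\nu))>0$ for $u\in J$ and $|\nu|\geq N$. Since
\[
\frac{d}{ds}\frac{L(x,u,s\nu)}{s}=\frac{H(x,u,L_{\dot x}(x,u,s\nu))}{s^2},
\]
we have $L(x,u,s\nu)/s\geq L(x,u,\nu)$ for $u\in J$, $|\nu|=N$ and $s\geq1$. So, until $v_n$ first reaches $u_0-1$, the curve remains causal when reparametrized by the new time $\int\max\{1,|\dot\gm_n|/N\}\,dt$.

Let $C$ bound $|L|$ and $|L_u|$ on $\{u\in J,\ |\dot x|\leq N\}$. In the new time $\dot v_n\geq-C$. With $\tau=1/(2C)$ we thus obtain causal curves on $[0,\tau]$ such that
\[
|\dot\gm_n|\leq N,\qquad u_0-1\leq v_n\leq u_+\circ\gm_n .
\]
The function $D_n=u_+\circ\gm_n-v_n\geq0$ satisfies $\dot D_n\leq CD_n$ and $D_n(0)\to0$. Hence $D_n\to0$ uniformly, and
\[
u_+(\gm_n(\tau))-u_+(x_0)\geq\int_0^\tau L(\gm_n,u_+\circ\gm_n,\dot\gm_n)\,dt-o(1).
\]
A subsequence of $\gm_n$ converges uniformly to a Lipschitz curve $\gm$. The integrand is continuous, and convex in the velocity, so the integral is lower semicontinuous. Hence \eqref{dom} is an equality for $u_+$ along $\gm$. By \eqref{cal}, we obtain an arc of orbit which starts over $x_0$ and is calibrated by $u_+$.

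This orbit stays calibrated on its whole forward interval of existence. Otherwise, let $[0,T]$ be the largest interval on which it is calibrated, and attach a calibrated arc starting over $x(T)$. By \eqref{cal} the concatenation is an arc of the same orbit, which contradicts the choice of $T$. So $u_+$ is a generalized forward solution.

\medskip
\noindent Step 4: the intersection. Let $x\in\mathcal I$. The orbit given by Step 3 starts on the graph of $u_-$. It stays on or above this graph by Lemma \ref{sub}, and on or below it because $u_+\leq u_-$. So it is calibrated by $u_-$. It is bounded, and hence defined on $[0,+\infty)$. Join it to a backward calibrated orbit of $u_-$ ending over $x$. By \eqref{cal} the result is a complete calibrated orbit. Thus $\mathcal I=\pi\tS$.

Every orbit of $\tS$ is now calibrated by both $u_-$ and $u_+$. By Corollary \ref{C11}(2),
\[
\tS=\{(x,u_\pm(x),Du_\pm(x)):x\in\mathcal I\}\subset G_{u_-}\cap G_{u_+}.
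\]
Conversely, let $(x,u,p)\in G_{u_-}\cap G_{u_+}$. By continuity $u=u_-(x)=u_+(x)$, so $x\in\mathcal I$. By Step 1, $p=Du_-(x)$. This proves (1).

\medskip
\noindent Step 5: the strictly increasing case. Assume $H_u>0$. We first show that
\begin{equation}\label{below}
\Psi_z\leq u_-\qquad\text{for all }z\in M\times\R .
\end{equation}
By Proposition \ref{nd}(2), there is $D>0$ such that $z\preceq(y,u_-(y)+D)$ for all $y$. Let $\gm:(-\infty,0]\to M$ be the projection of a backward orbit in $\Gamma$. By compactness, there is $\mu>0$ such that $L_u(\gm,u_-\circ\gm+s,\dot\gm)\leq-\mu$ for $0\leq s\leq D$. Then $\gm$, together with
\[
v(t)=u_-(\gm(t))+De^{-\mu(t+T)},
\]
is causal on $[-T,0]$. So $\Psi_z(\gm(0))\leq u_-(\gm(0))+De^{-\mu T}$. Letting $T\to\infty$ proves \eqref{below}.

By \eqref{below} and \eqref{ss}, every orbit of $\tS$ is static. Conversely, an orbit in $\tA$ is static by Proposition \ref{nd}. By \eqref{below}, the function $\delta(t)=u_-(x(t))-u(t)$ is non-negative along it. For each $c\geq0$ the function $u_--c$ satisfies \eqref{dom}, so the orbit does not cross it, by Theorem \ref{char}. Hence $\delta$ is constant. If $\delta>0$, then
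\[
0=\dot\delta\leq L(x,u_-(x),\dot x)-L(x,u,\dot x)<0,
\]
which is absurd. So the orbit is calibrated by $u_-$. It is therefore bounded and complete, and it lies in $\tS$.

Finally, let $v_+$ be a forward weak KAM solution, and let $z$ be a point of its graph. By Lemma \ref{sub} and \eqref{below}, $v_+\leq\Psi_z\leq u_-$. Hence $v_+\leq u_+$. This proves (3). \qed

\medskip
Under \eqref{old}, forward weak KAM solutions exist by \cite[Main Result 2]{WWY2}. Then $u_+$ is finite, and it is the maximal one. Without the upper bound in \eqref{old}, that existence result fails.

\begin{example}\label{blow}\rm
On $\R/2\pi\mathbb Z$ let
\[
H=\tfrac12p^2+k(u)-V(x),\qquad k(u)=u+\min\{u,0\}^5,
\]
where $V$ is smooth, $0\leq V\leq N$, $V(0)=0$, and $V=N$ on $[1,2\pi-1]$. Then $H_u\geq1$.

The solution $u_-$ of the discounted equation $\frac12|Du|^2+u-V=0$ is non-negative, so it is also a backward weak KAM solution for $H$. It satisfies $u_-(0)=0$ and $|Du_-|\leq\sqrt{2N}$ a.e. For large $N$ we therefore have $u_-\leq N/2$.

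Suppose that $u_+(\pi)$ is finite, and consider the calibrated orbit starting over $\pi$. While it lies over $[1,2\pi-1]$, it satisfies $\dot x=p$ and $\dot u=p^2=2(N-k(u))\geq N$. So it moves monotonically to an endpoint of this interval. It arrives there at height at most $\max u_-(\pm1)\leq\sqrt{2N}$. Hence
\[
\pi-1\leq\int_{-\infty}^{\sqrt{2N}}\frac{du}{\sqrt{2(N-k(u))}} .
\]
The right side tends to $1$ as $N\to\infty$. Thus $u_+(\pi)=-\infty$ for large $N$, and \eqref{hj} has no forward weak KAM solution.
\end{example}

\appendix
\section{Appendix}

We compare Definition \ref{def} with the definitions in \cite{WWY2,WWY4,NW}. Assume here that $H$ is $C^3$ and $|H_u|\leq\lambda$. Let $h_z(y,t)$ and $h^z(y,t)$ be the forward and backward implicit action functions of \cite{WWY,WWY1}. They are continuous for $t>0$ and increasing in the height of $z$, and $h_z(x',t)=u'$ if and only if $h^{z'}(x,t)=u$.

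By the equivalence with Herglotz' principle \cite{CCWY}, $h_{x,u}(y,t)$ is the minimum of $v(t)$ over the solutions of $\dot v=L(\gm,v,\dot\gm)$ with $\gm(0)=x$, $v(0)=u$ and $\gm(t)=y$. By Gronwall's inequality, a causal curve lies above the solution with the same $\gm$ and the same initial value. Hence
\[
\Psi_z(y)=\inf_{t>0}h_z(y,t),\qquad\sup\{r:(y,r)\ll z\}=\sup_{t>0}h^z(y,t).
\]

Along a semi-static orbit, for $s<t$, we therefore have
\[
u(t)=\Psi_{z(s)}(x(t))\leq h_{z(s)}(x(t),t-s)\leq u(t).
\]
So the orbit is globally minimizing, and also $u(s)=h^{z(t)}(x(s),t-s)$. These two formulas bound $u$ near any finite endpoint of the interval of existence. Since $H=0$ on the orbit, it is complete. Conversely, globally minimizing curves lift to orbits \cite[Section 3.1]{WWY2}. Our semi-static and static orbits are thus those of \cite{WWY2,WWY4,NW}.

A strongly static orbit in the sense of \cite{WWY4,NW} satisfies $u(t)=\sup_{\tau>0}h^{z(s)}(x(t),\tau)$ for all $s,t$. This means that $z(t)\ll z(s)$ never holds, while $z(t)-\eta\ll z(s)$ for all $\eta>0$. Such an orbit is weakly static, so Main Result \ref{graph} applies to it.

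\end{document}
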